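\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\newcommand{\Ric}{\mathcal{R}}
\begin{document}

\title{Sharp Lyapunov bounds for light orbits of rotating black holes,\\ and their failure without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For static, spherically symmetric black holes, energy conditions bound the Lyapunov exponent $\lambda$ of the photon sphere in terms of the shadow radius and of the entropy $S$. It has been asked whether such bounds survive rotation. We give an answer in two parts. For the separable rotating metrics of Newman--Janis type, which have two free radial functions and include every static spherical metric, the null energy condition alone implies $\lambda^2\le R_{sh}^{-2}\le 4\pi/(27S)$ for all unstable spherical photon orbits of positive energy. Here $R_{sh}$ is the radius of the shadow seen along the spin axis. Only Schwarzschild saturates the entropy bound. For general rotating black holes no such bound holds. Arbitrarily close to any subextremal Kerr solution we construct smooth black holes that obey the dominant and strong energy conditions, have uniformly small stress-energy, and whose light rings have any prescribed exponents.
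\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponent $\lambda$ of a bound photon orbit is the rate at which neighboring rays leave it. It controls the demagnification of successive photon rings \cite{Johnson} and the damping of quasinormal modes in the eikonal limit \cite{Cardoso,Yang}. The chaos bound $\lambda\le\kappa_H$ \cite{MSS,HT}, with $\kappa_H$ the surface gravity, fails for these orbits near extremality. Two replacements were suggested by explicit solutions. One uses the smallest critical impact parameter \cite{Bianchi}. The other, due to Giataganas, Kehagias and Riotto \cite{GKR}, uses the entropy:
\begin{equation}\label{GKR}
\lambda^2\le\frac{\pi}{4S}.
\end{equation}

Gallo and M\"adler \cite{GM} proved general bounds for static, spherically symmetric black holes. From the dominant energy condition (DEC) they bounded $\lambda$ by a generalized surface gravity at the photon sphere, by the acceleration of static observers there, and by the inverse shadow radius. For matter with non-positive trace they obtained $\lambda^2\le\pi/(3S)$. If in addition $|r^3p_r|$ decreases, $p_r$ being the radial pressure, they obtained $\lambda^2\le4\pi/(27S)$. They asked for a proof of such inequalities for rotating black holes obeying the DEC, or for counterexamples.

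Most later work has kept spherical symmetry. The bounds were extended to higher dimensions \cite{Anagha} and to Gauss--Bonnet gravity \cite{Sarandas}, and their local part was shown to need only the null energy condition (NEC) at the photon sphere \cite{Anagha,Walia}. The passage from the shadow to the horizon, $R_{sh}\ge\frac{3\sqrt3}{2}r_H$, is known in spherical symmetry under the weak energy condition (see \cite{YangLu,FuSong}). With rotation, inequalities between shadow and horizon sizes have been checked on exact solutions \cite{FengLu}. Lee and Gwak \cite{LeeGwak} studied the equatorial rings of Kerr-like metrics with one free function. They bounded $\lambda$ by the surface gravity induced on a probe string and, for a constant equation of state, by metric data at the ring. Shipley \cite{Shipley} expressed the stability of a general light ring through the Ricci and Weyl curvatures at the ring.

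Here we answer the question of \cite{GM}. Our results are the following.

(i) Consider a black hole of the separable family \eqref{metric} that obeys the NEC. Every unstable spherical photon orbit of positive energy satisfies
\begin{equation}\label{main}
\lambda^2\le\frac1{R_{sh}^2}\le\frac{4\pi}{27S},
\end{equation}
where $R_{sh}$ is the radius of the shadow seen along the axis. The equality $\lambda^2=4\pi/(27S)$ holds only for Schwarzschild. Thus the strongest entropy bound of \cite{GM} extends to any spin and to orbits of any inclination, and \eqref{GKR} holds in this family with a better constant. Even at zero spin, the DEC and the two further hypotheses of \cite{GM} are replaced by the NEC.

(ii) The restriction on the metric cannot be dropped. The exponents of the light rings of a charged Kerr--Sen black hole can be changed to arbitrary positive values by a stationary, axisymmetric perturbation. The perturbation keeps the DEC, the horizon and the asymptotic region, and it is as small as desired both in the $C^1$ norm of the metric and in the stress-energy tensor. Hence \eqref{GKR} and the bounds of \cite{GM} are false for general rotating black holes, whatever constants are allowed.

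The proof of (i) starts from a rotating version of the monotonicity arguments of \cite{YangLu,Chakraborty}. The proof of (ii) uses a logarithmic cutoff, the device behind the local flexibility lemma of B\"ar and Hanke \cite{BH}.

Sec.~\ref{sec:BG} sets up the geometry, Sec.~\ref{sec:bounds} proves (i), Sec.~\ref{sec:counter} proves (ii), and Sec.~\ref{sec:sum} lists what remains open. We use $G=c=\hbar=1$ and signature $(-,+,+,+)$. Einstein's equations are assumed, and energy conditions refer to the exterior region.

\section{Background}\label{sec:BG}

We consider the metrics
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(K\,d\phi-a\,dt)^2,
\end{equation}
where $K=R^2+a^2$, $\Sigma=R^2+a^2\cos^2\theta$ and $a\ge0$ is constant. The functions $R(r)>0$ and $\Delta(r)$ are smooth for $r\ge r_H$. We require $\Delta(r_H)=0$ and $\Delta>0$ for $r>r_H$; the horizon may be degenerate. Of asymptotic flatness we use only $R'\to1$ and $\Delta/R^2\to1$, a prime denoting $d/dr$. With $R_H=R(r_H)$, the entropy is
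\begin{equation}
S=\pi(R_H^2+a^2).
\end{equation}

These metrics arise from the Newman--Janis construction \cite{AA,ChenChen}. The case $R=r$ contains Kerr--Newman and the metrics of \cite{LeeGwak}. The case $a=0$ contains every static spherical metric $-e^{-2\delta}\mu\,dt^2+dR^2/\mu+R^2d\Omega^2$, on setting $dr=e^{-\delta}dR$ and $\Delta=R^2e^{-2\delta}\mu$.

Write a circular, stationary, axisymmetric metric as $h_{ij}dx^idx^j+G_{ab}dx^adx^b$, with $x^a=(t,\phi)$. Set $w=\sqrt{-\det G}$ and $J_i=G^{-1}\partial_iG$. The standard reduction formulas for the Ricci tensor are $\Ric_{ai}=0$ and
\begin{equation}\label{reduction}
\Ric^a{}_b=-\frac1{2w}\nabla^i(wJ_i)^a{}_b,\qquad
\Ric_{ij}=k_hh_{ij}-\nabla_i\nabla_j\ln w-\tfrac14\,\mathrm{tr}(J_iJ_j),
\end{equation}
where $\nabla$ and $k_h$ are the connection and Gaussian curvature of $h$.

Let $e_0,\dots,e_3$ be the orthonormal frame dual to the four one-forms displayed in \eqref{metric}. Put $y=a\cos\theta$, $Y=a^2\sin^2\theta$ and $\Xi=(K'^2+4y^2)/(2\Sigma)$. By \eqref{reduction}, the nonzero frame components are
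\begin{equation}\label{ricci}
\begin{aligned}
\Ric_{00}&=\frac{\Delta''}{2\Sigma}+\frac{a^2-3y^2-\frac12(\Delta K')'+(\Delta-Y)\Xi}{\Sigma^2},&
\Ric_{03}&=-\frac{\sqrt{\Delta Y}\,(K''-2)}{2\Sigma^2},\\
\Ric_{11}&=-\Ric_{00}+\frac{\Delta(\Xi-K'')}{\Sigma^2},&
\Ric_{33}&=\Ric_{00}-\frac{\Delta''-2}{2\Sigma},\\
\Ric_{22}&=\Ric_{33}+\frac{Y(\Xi-2)}{\Sigma^2}.
\end{aligned}
\end{equation}

We apply the NEC to three kinds of null vectors.

First, on the equator $\Ric_{00}+\Ric_{11}=-2\Delta R''/R^3$. Therefore $R''\le0$ and
\begin{equation}\label{nec1}
s:=R'\ge1 .
\end{equation}
In particular $R$ can serve as the radial coordinate.

Second, define
\begin{equation}\label{defs}
U=\frac{\Delta}{R^4},\qquad \Pi=\frac{R^4U'}{2}=\frac{\Delta'}{2}-\frac{2s\Delta}{R},\qquad F=\frac{\Pi}{s}=\frac{R^4}{2}\frac{dU}{dR},
\end{equation}
and, for a real parameter $\nu$,
\begin{equation}\label{defs2}
A=\frac{a^2}{R^2},\qquad B=A\nu^2,\qquad p=a\nu\sqrt U,\qquad m=1+p+B.
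\end{equation}
For $|\nu|\le1$, the null vector $k=e_0+\sqrt{1-\nu^2}\,e_2+\nu e_3$ on the equator gives
\begin{equation}\label{nec2}
R^2\Ric(k,k)=\Pi'+1-2As^2-2(B+p)(s^2-1)-2pRR''\ge0 .
\end{equation}

Third, define $W=\Delta/K^2=U/(1+A)^2$. The null vector $e_0+e_2$ on the axis gives
\begin{equation}\label{nec3}
\Big(\frac{K^2W'}{2}\Big)'+1-\frac{4a^2}{K}+4a^2W\ge0 .
\end{equation}

The null geodesic equations of \eqref{metric} separate. Let $E$ and $L$ be the energy and angular momentum, and let $\tau$ be Mino time, so that $\Sigma\,d\tau$ is affine. We scale the ray so that the separation constant is one, and from now on take $\nu=L-aE$. With $P=R^2E-a\nu$,
\begin{align}
(dr/d\tau)^2&=P^2-\Delta,\label{georad}\\
(d\cos\theta/d\tau)^2&=\sin^2\theta-(\nu+aE\cos^2\theta)^2,\label{geoang}\\
dt/d\tau&=KP/\Delta+a\nu+a^2E\cos^2\theta .\label{geot}
\end{align}
A ray arriving along the axis has $L=0$ and impact parameter $1/E$. By \eqref{georad} it is captured exactly when $E^2>\max W$. The shadow seen along the axis is therefore a disk, of radius given by
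\begin{equation}\label{shadow}
R_{sh}^{-2}=\max W .
\end{equation}

A future-directed spherical orbit sits at a radius $R_0$ where $P=\sqrt\Delta$ and $P'=(\sqrt\Delta)'$, that is,
\begin{equation}\label{orbit}
R^2E=\sqrt\Delta+a\nu,\qquad (\sqrt\Delta)'=2RsE .
\end{equation}
Equatorial light rings are the cases $\nu=\pm1$. We consider orbits with $E>0$, which are the only ones that rays reaching infinity can approach. For $a=0$ this is no restriction. A radial displacement obeys $d^2\delta r/d\tau^2=\Lambda^2\delta r$, with $\Lambda^2=\frac12(P^2-\Delta)''$. The orbit is unstable if $\Lambda^2>0$. Its Lyapunov exponent with respect to $t$ is then
\begin{equation}\label{lambdadef}
\lambda=\frac{\Lambda}{\langle dt/d\tau\rangle},
\end{equation}
where the average is taken in $\tau$ along the orbit.

\section{Bounds on the Lyapunov exponent of spherical null geodesics}\label{sec:bounds}

The NEC is assumed throughout this section. We first bound $U$, and then bound $\lambda$ by data at the orbit. With rotation, these data need not give $\lambda^2\le W(R_0)$. We therefore use the NEC between the orbit and a second radius $R_1$ to show that $\lambda^2\le W(R_1)$. Finally we compare $\max W$ with the entropy.

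\subsection{The potential $U$}

The function $U$ vanishes at the horizon and at infinity. Let $R_*$ be a point where it is largest. Equation \eqref{nec2} with $\nu=0$, together with \eqref{nec1}, gives
\[
\frac{d\Pi}{dR}\ge-\frac1s+2As\ge-1+\frac{2a^2}{R^2}.
\]
Since $\Pi(R_*)=0$, we have $\Pi\le\Pi_*$ for $R\le R_*$ and $\Pi\ge\Pi_*$ for $R\ge R_*$, where
\begin{equation}
\Pi_*(R)=(R_*-R)\Big(1-\frac{2a^2}{RR_*}\Big).
\end{equation}
At the horizon $\Pi=\Delta'/2\ge0$, so
\begin{equation}\label{Rstar}
R_HR_*\ge2a^2 .
\end{equation}
Thus $\Pi_*\ge0$ on $[R_H,R_*]$ and $\Pi_*\le0$ beyond $R_*$. We integrate $dU/dR=2\Pi/(sR^4)$ on each side of $R_*$ and use $s\ge1$:
\begin{align}
\max U&\le O(R_*):=-\int_{R_*}^\infty\frac{2\Pi_*}{R^4}\,dR=\frac{R_*^2-a^2}{3R_*^4},\label{outer}\\
\max U&\le I(R_*):=\int_{R_H}^{R_*}\frac{2\Pi_*}{R^4}\,dR=O(R_*)+\frac{2}{3R_H^3}\Big(R_*+\frac{2a^2}{R_*}\Big)-\frac1{R_H^2}-\frac{a^2}{R_H^4}.\label{inner}
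\end{align}
Maximizing \eqref{outer} over $R_*$ shows that, everywhere outside the horizon,
\begin{equation}\label{twelve}
a\sqrt U\le\frac1{\sqrt{12}}<\frac3{10}.
\end{equation}

Now take $|\nu|\le1$ and a radius at which $F=2pR$. There $\Pi'=s^2\,dF/dR+2pRR''$, and $R''$ cancels from \eqref{nec2}:
\begin{equation}\label{nec2b}
R^2\Ric(k,k)=s^2\Big(\frac{dF}{dR}+1-2A\Big)-(s^2-1)(2m-1)\ge0 .
\end{equation}
By \eqref{twelve}, $2m-1\ge1+2p>0$. If $a>0$, such a $\nu$ exists at any radius where $|F|\le2aR\sqrt U$. Hence, for $a>0$,
\begin{equation}\label{slope}
|F|\le2aR\sqrt U\quad\Longrightarrow\quad\frac{dF}{dR}\ge-1+2A>-1 .
\end{equation}

\subsection{A bound at the orbit}

In this subsection and the next, $A$, $B$, $p$ and $m$ are evaluated on an unstable spherical orbit, and $U_0=U(R_0)$.

We first check that $|\nu|\le1$. Equation \eqref{geoang} requires $|\nu+aE\cos^2\theta|\le\sin\theta$. Since $E>0$, this gives $\nu\le1$. If $\nu<0$, then $aE=a\sqrt{U_0}+A\nu<\frac12$, and so $-\nu\le\sin\theta+\frac12\cos^2\theta\le1$. It follows that
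\begin{equation}\label{ranges}
D:=A-B\ge0,\qquad |p|<\frac3{10},\qquad B<|p|\ \text{ if }p<0 .
\end{equation}
The last inequality is the condition $E>0$, which for $\nu<0$ reads $\sqrt\Delta>a|\nu|$.

The orbit conditions \eqref{orbit} give $F=2pR$, and also
\begin{align*}
\Lambda^2&=4R^2s^2E^2+2\sqrt\Delta\,E\,(s^2+RR'')-\tfrac12\Delta'',\\
\Pi'&=\tfrac12\Delta''-8s^2\sqrt\Delta\,E+2(s^2-RR'')\Delta/R^2 .
\end{align*}
We add these, using $\sqrt\Delta\,E=\Delta/R^2+p$ and $R^2E^2=\Delta/R^2+2p+B$. The result is $\Lambda^2=s^2(2p+4B-dF/dR)$. With \eqref{nec2b} it becomes
\begin{equation}\label{Lambda}
\Lambda^2=2m-1-2s^2D-R^2\Ric(k,k)\le2m-1-2D .
\end{equation}
Since $E>0$, \eqref{geot} gives $dt/d\tau\ge K/\sqrt\Delta+a\nu=(m+D)/\sqrt{U_0}$. Therefore
\begin{equation}\label{local}
\lambda^2\le U_0\,\frac{2m-1-2D}{(m+D)^2}\le U_0 .
\end{equation}
For $a=0$, the inequality $\lambda^2\le U_0$ is the bound of \cite{GM} in terms of the generalized surface gravity.

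\subsection{The shadow bound}

Choose units with $R_0=1$, and note that $p^2=BU_0$. Suppose $p\ne0$, and let $\ell(R)=1+2p-R$, so that $F(1)=\ell(1)$. We claim that the interval between $1$ and $1+2p$ lies outside the horizon and that, on it,
\begin{equation}\label{barrier}
p\,(F-\ell)\ge0 .
\end{equation}

To see this, move from $R=1$ towards $R=1+2p$. While \eqref{barrier} holds, $F$ has the sign of $p$. Hence $U$ grows along the way, so $U\ge U_0$ and the horizon is not reached. Because $|p|<\frac12$, we have $|\ell|\le2|p|R$ on the whole interval. At any point reached where $F=\ell$, therefore, $|F|\le2aR\sqrt U$, and \eqref{slope} gives $d(F-\ell)/dR>0$. So $p(F-\ell)$ becomes positive as we move on. There is no first point at which \eqref{barrier} fails, and the claim follows.

Integrating $dU/dR=2F/R^4$, we obtain on this interval
\begin{equation}\label{gain}
U(R)\ge U_0+\frac23(1+2p)(1-R^{-3})-(1-R^{-2}).
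\end{equation}

We now choose the radius $R_1$ and a number $\xi\ge R_1^{-2}$.

If $p\ge0$, take $R_1=1+2p$ and $\xi=1$. Then \eqref{gain} and $p<\frac3{10}$ give
\begin{equation}\label{gainplus}
\frac{U(R_1)}{U_0}\ge1+\frac{4(3+4p)}{3(1+2p)^2}\,B\ge1+2B .
\end{equation}
This holds trivially for $p=0$, where $B=0$.

If $p=-q<0$, take $R_1=1/(1+2q)$, which exceeds $1-2q$, and $\xi=(1+2q)^2$. By \eqref{ranges}, $B\xi^2<q(1+2q)^4<2$. Then \eqref{gain} gives
\begin{equation}\label{gainminus}
\frac{U(R_1)}{U_0}\ge1+\Big[4+\frac{32}3q(1+q)\Big]B\ge1+(2+2\xi)B\ge(1+B\xi)^2 .
\end{equation}

In both cases $W(R_1)\ge U(R_1)/(1+A\xi)^2$. In view of \eqref{local}, the inequality $\lambda^2\le W(R_1)$ will follow once we show that
\begin{equation}\label{Phi}
\Phi(D):=\frac{(2m-1-2D)\,[1+(B+D)\xi]^2}{(m+D)^2}\le\frac{U(R_1)}{U_0}.
\end{equation}

We regard $D$ as a variable, with $p$ and $B$ fixed. On an unstable orbit $2m-1-2D>0$, and this remains true when $D$ is lowered to $0$. Put $u=B+1/\xi$. Using $2m-1\le m^2$,
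\begin{equation}
\frac12\frac{d\ln\Phi}{dD}=-\frac1{2m-1-2D}+\frac{m-u}{(u+D)(m+D)}\le-\frac1{m^2}+\frac{\max(m-u,0)}{um}.
\end{equation}
The right side is non-positive if $m(m-u)\le u$, and this condition holds in both cases.
\begin{itemize}
\item For $p\ge0$ it reads $(u+p)p\le u$, which is true because $u\ge1$ and $p<\frac3{10}$.
\item For $p<0$ we have $m<1$ by \eqref{ranges}. We also have $m\le2u$, because $(1-q)\xi=1+3q-4q^3<2$.
\end{itemize}
Hence $\Phi(D)\le\Phi(0)=(2m-1)(1+B\xi)^2/m^2$.

For $p<0$ we get $\Phi(0)\le(1+B\xi)^2$, and \eqref{Phi} follows from \eqref{gainminus}. For $p\ge0$ we use $m^2\ge(1+B)(1+B+2p)$ to get
\[
\Phi(0)\le1+B+\frac{B(1+B)}{1+B+2p}\le1+2B,
\]
and \eqref{Phi} follows from \eqref{gainplus}. Thus $\lambda^2\le W(R_1)$, and by \eqref{shadow}
\begin{equation}\label{shadowbound}
\lambda\le\frac1{R_{sh}} .
\end{equation}

\subsection{The entropy bound}

It remains to prove $R_{sh}^2\ge\frac{27}4(R_H^2+a^2)$. We now choose units with $R_H=1$ and write $j=a^2$.

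If $j\ge1$, then \eqref{Rstar} gives $R_*^2\ge4j$. From $W\le U$ and \eqref{outer},
\[
R_{sh}^2\ge\frac1{O(R_*)}\ge3R_*^2+3j\ge15j>\frac{27}4(1+j).
\]

Let $j<1$. In the range $R_*>1$, $R_*^2>2j$, which contains the actual value of $R_*$ by \eqref{Rstar}, the function $O$ is strictly decreasing. The function $I$ is strictly increasing there, since $dI/dR_*=(1-2j/R_*^2)\int_1^{R_*}2R^{-4}dR$. Moreover $I(\frac32)=O(\frac32)-j/9$. Using \eqref{outer} if $R_*\ge\frac32$ and \eqref{inner} if $R_*\le\frac32$, we find
\begin{equation}\label{Umax}
\max U\le O(\tfrac32)=\frac4{27}\Big(1-\frac{4j}9\Big).
\end{equation}
For $j=0$ we have $W=U$, and this is the desired inequality. Equality then requires $R_*=\frac32$ and equality in both \eqref{outer} and \eqref{inner}. This forces $s\equiv1$ and $\Pi=\frac32-R$, so that $\Delta=R^2-R$ and the metric is Schwarzschild.

For $0<j<1$, let $W$ be largest at $\tilde R=R(\tilde r)$, and set $\sigma=1+4j/R_{sh}^2$. By \eqref{nec3}, $(K^2W'/2)'\ge-\sigma$. Hence $-K^2W'/2\le\sigma(r-\tilde r)\le\sigma(R-\tilde R)$ for $r\ge\tilde r$. Integrating to infinity, with $dr\le dR$ and $K\ge R^2$,
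\begin{equation}
\frac1{R_{sh}^2}\le\int_{\tilde R}^\infty\frac{2\sigma(R-\tilde R)}{R^4}\,dR=\frac{\sigma}{3\tilde R^2},
\qquad\text{that is,}\qquad 3\tilde R^2\le R_{sh}^2+4j .
\end{equation}
Suppose that $R_{sh}^2\le\frac{27}4(1+j)$. Then $\tilde R^2\le(27+43j)/12$, and \eqref{Umax} gives
\[
\frac{27}4(1+j)\ge R_{sh}^2=\frac{(1+j/\tilde R^2)^2}{U(\tilde R)}\ge\frac{27}4\cdot\frac{1+24j/(27+43j)}{1-4j/9}.
\]
This rearranges to $216\le(27+43j)(5-4j)$. The right side never exceeds $152$, so the supposition is false.

We have shown that $R_{sh}^2\ge27S/(4\pi)$, with strict inequality except for Schwarzschild. Together with \eqref{shadowbound} this proves \eqref{main}. For Schwarzschild, $\lambda=1/R_{sh}=1/(3\sqrt3M)$ and $S=4\pi M^2$, so neither constant in \eqref{main} can be lowered.

As an application, consider eikonal quasinormal modes whose damping rate is $\omega_I=(n+\frac12)\lambda$, with $n$ the overtone number \cite{Cardoso,Yang}. This correspondence is not universal \cite{KS}. For the modes to which it applies, and for every inclination of the associated orbit,
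\begin{equation}
\omega_I\le\frac{n+\frac12}{R_{sh}}\le\Big(n+\frac12\Big)\sqrt{\frac{4\pi}{27S}} .
\end{equation}

\section{Absence of bounds without separability}\label{sec:counter}

We start from the Kerr--Sen black hole \cite{Sen}, which is \eqref{metric} with
\begin{equation}
R^2=r(r+2b),\qquad \Delta=R^2-2Mr+a^2,\qquad b>0,\qquad 0\le a<M-b .
\end{equation}
Here $b$ is proportional to the square of the charge, and $b\to0$ gives Kerr. We prove the following statement.

\medskip
\emph{Fix $\varepsilon>0$ and two numbers $\lambda_+,\lambda_->0$, taken equal if $a=0$. There is a smooth, stationary, axisymmetric, circular metric with these properties.}
\begin{enumerate}
\item[(a)] \emph{It equals the Kerr--Sen metric outside an $\varepsilon$-neighborhood of the light rings.}
\item[(b)] \emph{It differs from Kerr--Sen by less than $\varepsilon$ in $C^1$, and the two stress-energy tensors differ by less than $\varepsilon$ at every point.}
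\item[(c)] \emph{It obeys the dominant and strong energy conditions, and its stress-energy tensor has non-positive trace.}
\item[(d)] \emph{It has exactly one light ring for each sign of $L$. These lie at the Kerr--Sen positions and have exponents $\lambda_+$ and $\lambda_-$.}
\end{enumerate}

\subsection{The unperturbed black hole}

Put $\alpha=2Mb(r^2+y^2)/\Sigma^3$ and $\beta=b^2/\Sigma^3$, both positive. For Kerr--Sen, $\Xi=2+2b^2/\Sigma$ and $K''=\Delta''=2$. Equation \eqref{ricci} shows that the Ricci tensor is diagonal, with entries $(\alpha,\,-\alpha+2\beta\Delta,\,\alpha+2\beta Y,\,\alpha)$. The density and principal pressures are therefore
\begin{equation}
\begin{aligned}
8\pi\rho&=\alpha+\beta(\Delta+Y),& 8\pi p_1&=-\alpha+\beta(\Delta-Y),\\
8\pi p_2&=\alpha-\beta(\Delta-Y),& 8\pi p_3&=\alpha-\beta(\Delta+Y).
\end{aligned}
\end{equation}
Outside the horizon, $\rho>|p_i|$, $\rho+\sum p_i>0$ and $-\rho+\sum p_i<0$. All the conditions in (c) thus hold strictly. On a compact part of the exterior they survive any uniformly small change of the metric and of the Ricci tensor.

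We next locate the light rings. Since $\Delta'>0$ outside the horizon, \eqref{orbit} gives $E>0$ for every spherical orbit. Also,
\begin{equation}
\Lambda^2=\frac{(M-b)^2-a^2}{\Delta}+2\sqrt\Delta\,E>0,
\end{equation}
so every spherical orbit is unstable and Sec.~\ref{sec:bounds} applies to it. Differentiating \eqref{geoang} and using $aE\nu=p+B$,
\begin{equation}
\frac{d^2\cos\theta}{d\tau^2}=-(2m-1)\cos\theta-2a^2E^2\cos^3\theta .
\end{equation}
Because $2m-1>0$, orbits of constant $\theta$ are equatorial. By \eqref{Lambda}, their vertical frequency $\sqrt{2m-1}$ is at least $\Lambda$.

By \eqref{orbit}, the equatorial orbits are the critical points of $(\sqrt\Delta\pm a)/R^2$. Each of these two functions rises at the horizon and tends to zero from above at infinity. Since $\Lambda^2>0$, all its critical points are nondegenerate maxima, so it has exactly one. The two orbits have opposite signs of $L=\nu+aE$, because $aE<\frac12$ when $\nu=-1$. For $a>0$ their radii differ, because $F=\pm2aR\sqrt U$ there.

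Now write the metric as
\begin{equation}\label{adm}
ds^2=-N^2dt^2+\varpi^2(d\phi-\omega\,dt)^2+\Sigma\,(dx^2+dz^2),
\end{equation}
with $dx=dr/\sqrt\Delta$ and $z=\theta-\pi/2$. For any metric of this form, the motion in $t$ of a photon with $L=\pm1$ has the Hamiltonian
\[
\pm\omega+N\sqrt{\varpi^{-2}+(p_x^2+p_z^2)/\Sigma}=V_\pm+\frac{N\varpi}{2\Sigma}(p_x^2+p_z^2)+\dots,\qquad V_\pm=\frac N\varpi\pm\omega .
\]
The light rings are the critical points of $V_\pm$ \cite{CBH}. At an equatorial ring the Hessian is diagonal by reflection symmetry. For Kerr--Sen, the facts above say that each of $V_+$ and $V_-$ has exactly one critical point, and that the exponent $\lambda_0$ of that ring satisfies
\begin{equation}\label{hessian}
\lambda_0^2=-\frac{N\varpi}{\Sigma}\,\partial_x^2V_\pm,\qquad \partial_z^2V_\pm\ge-\partial_x^2V_\pm>0 .
\end{equation}

\subsection{The perturbation}

We treat one ring at a time. Let $V$ be its potential and $\tilde\lambda$ the exponent to be attained. Place the origin of $(x,z)$ at the ring, and set $\varrho^2=x^2+z^2$. In \eqref{adm} we substitute
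\begin{equation}\label{pert}
N\to Ne^{f},\qquad \varpi\to\varpi e^{-f},\qquad f=\chi(\ln\varrho)\,(z^2-x^2).
\end{equation}
The function $\chi$ is smooth and monotone. It vanishes for $\varrho\ge\varrho_0$, and for small $\varrho$ it equals the constant
\begin{equation}\label{cdef}
c=\frac{\Sigma}{4N^2}\Big|_{\varrho=0}\,(\tilde\lambda^2-\lambda_0^2).
\end{equation}
Given $0<\eta\le1$ and any $\varrho_0$, we can arrange $|\dot\chi|,|\ddot\chi|\le\eta$, where a dot is $d/d\ln\varrho$. It suffices to spread the transition over a long enough range of $\ln\varrho$. The function $f$ is smooth, and because $z^2-x^2$ is harmonic,
\begin{equation}\label{fest}
|f|\le|c|\varrho^2,\qquad |\partial f|\le(2|c|+1)\varrho,\qquad
|(\partial_x^2+\partial_z^2)f|=\frac{|z^2-x^2|}{\varrho^2}\,|\ddot\chi+4\dot\chi|\le5\eta .
\end{equation}

The substitution \eqref{pert} changes neither $h$ nor $w=N\varpi$. By \eqref{reduction}, $\Ric_{ij}$ then contains no second derivatives of $f$, and $\Ric^a{}_b$ contains them only through the Laplacian. For $|f|+|\partial f|\le1$, the Ricci tensor therefore changes by at most
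\begin{equation}
C\,\big(|f|+|\partial f|+|(\partial_x^2+\partial_z^2)f|\big),
\end{equation}
where $C$ depends only on the Kerr--Sen metric in a fixed neighborhood of the ring. By \eqref{fest}, this is as small as we please if $\eta$ and then $\varrho_0$ are chosen small. This gives (a), (b) and (c).

The new potential is $\tilde V=V+(N/\varpi)(e^{2f}-1)$. The origin is still a critical point, and there $\partial_x^2\tilde V=\partial_x^2V-4cN/\varpi$. By \eqref{hessian} and \eqref{cdef}, its exponent is $\tilde\lambda$.

To exclude new rings, apply the vector field $Z=z\partial_z-x\partial_x$. We have
\[
Zf=2\chi\varrho^2+\dot\chi\,\frac{(z^2-x^2)^2}{\varrho^2}\ge(2\chi-\eta)\varrho^2 .
\]
Since $\chi$ lies between $0$ and $c$, \eqref{hessian} and \eqref{cdef} give
\begin{equation}
Z\tilde V\ge\Big[\frac{\Sigma}{N\varpi}\min(\lambda_0^2,\tilde\lambda^2)-\frac{2N\eta}{\varpi}\Big]_{\varrho=0}\varrho^2-C'\varrho^3,
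\end{equation}
where $C'$ depends on $c$ but not on $\eta$ or $\varrho_0$. For small $\eta$ and $\varrho_0$ this is positive on $0<\varrho\le\varrho_0$. So $\tilde V$ has no other critical point.

If $a>0$, the potential for the opposite sign of $L$ has nonzero gradient at the origin. It changes little in $C^1$, so it acquires no critical point in the disk. We then repeat the construction in a disjoint disk around the other ring. If $a=0$, then $V_+=V_-$ and one perturbation serves for both. This proves (d).

\subsection{Consequences}

The mass, angular momentum, horizon area and surface gravity are those of Kerr--Sen. On the rings $f$ and $\partial f$ vanish, so the metric and its first derivatives are unchanged there. The same is then true of the ring radii, the impact parameters, and the accelerations and generalized surface gravities used in \cite{GM}.

The shadow is also preserved in the limit $\varrho_0\to0$. The metrics converge in $C^1$, so their geodesics converge on finite intervals. Every incoming ray that does not approach a spherical orbit of Kerr--Sen therefore keeps its fate, capture or escape, once $\varrho_0$ is small.

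Since $\lambda_\pm$ are arbitrary, none of these quantities bounds the exponent of a light ring. As $b\to0$, the stress-energy of Kerr--Sen tends to zero uniformly in the exterior. The counterexamples can thus be placed arbitrarily close to any subextremal Kerr metric, in $C^1$ on compact parts of the exterior, with arbitrarily small stress-energy. For $a=0$ they are static and axisymmetric. What grows is the Weyl curvature at the ring, which governs its stability together with the Ricci curvature \cite{Shipley} and is not restricted by energy conditions.

\section{Summary}\label{sec:sum}

For the separable black holes \eqref{metric}, the null energy condition implies $\lambda^2\le R_{sh}^{-2}\le4\pi/(27S)$ on every unstable spherical photon orbit of positive energy. The constants are optimal, and only Schwarzschild saturates the entropy bound. For general stationary, axisymmetric black holes, even the dominant and strong energy conditions together leave the exponents of the light rings unbounded at fixed mass, spin and horizon geometry.

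The counterexamples have two limitations. Their matter is defined through Einstein's equations, and we do not derive it from a particular Lagrangian. Also, the prescribed exponent governs only a very thin tube around each ring. It remains open whether specific matter models restore a bound without separability, and whether an averaged quantity, such as the escape rate from the whole trapped set, obeys one in general.

\end{document}
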